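\documentclass[pra,twocolumn,floatfix,a4paper]{revtex4}
\usepackage{bm,amsmath,txfonts}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\CC}{{\cal C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\Ot}{\tilde{\Omega}}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}

\title{Maximal stationary entanglement between a mechanical membrane\\ and a low frequency LC circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest entanglement that Gaussian control can sustain between a membrane and a radio-frequency LC circuit. Laser cooling is known to leave these oscillators weakly entangled if their coupling $g$ is comparable to their frequencies. It is also known that entanglement is impossible unless $g$ exceeds $\sqrt{D_mD_{LC}}$, where $D_m$ and $D_{LC}$ are the thermal diffusion rates. Here we show that above this threshold the supremum of the logarithmic negativity is exactly $\ln (g/\!\sqrt{D_mD_{LC}})$. No combination of modulation, local reservoirs, Gaussian measurements and feedback exceeds this value, even transiently or conditionally. It is approached by an {\it unconditional steady state}, with only the membrane monitored and with any nonzero detection efficiency. The scheme makes the coupled oscillators unstable and confines them by a feedback that adds no noise to the squeezed variables. For parameters at which laser cooling gives $E_N\simeq0.18$, the optimum is $5.9$, and an exactly solvable protocol based on reversing the bias already gives $E_N\geq4.1$ at all times.
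\end{abstract}

\maketitle

\section{Introduction}

Opto- and electro-mechanical devices~\cite{RMP} have made it possible to entangle a mechanical oscillator with a microwave field~\cite{Palomaki} and with a second mechanical oscillator~\cite{MM}. Membranes can also be coupled to megahertz LC circuits~\cite{Bagci}. Such circuits are attractive for macroscopic tests of quantum theory, but they hold hundreds of thermal quanta even in a dilution refrigerator.

In this paper, we find how much stationary entanglement a membrane and such a circuit can share. Li and Gr\"oblacher~\cite{LG} showed that the two become entangled when a red-detuned optical cavity cools the membrane and, through it, the circuit (see also Ref.~\cite{Malossi}). With a coupling $g$ of half the mechanical frequency $\omega_m$, they obtained a logarithmic negativity $E_N\simeq0.18$ at 10~mK. Their entanglement survives up to about 0.1~K and is absent for $g<0.1\,\omega_m$.

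Work on related systems suggests that active control can do better. Parametric modulation entangles coupled oscillators at high temperature~\cite{Galve,Shiomatsu}, and it can be combined with weak measurement and feedback~\cite{Szorkovszky,Poddubny}. Most recently, Schmerling {\it et al.}~\cite{Schmerling} optimized modulation and feedback jointly for two monitored particles, and obtained unconditional entanglement at 35\% detection efficiency. Their optimization is numerical and non-convex, so it does not identify the global optimum. The general bound of Ref.~\cite{SM} concerns feedback at a given Hamiltonian with monitored loss channels. For unmonitored thermal baths and arbitrary local control, a {\it threshold} is known: two oscillators with momentum diffusion rates $D_m$ and $D_{LC}$ stay separable if $g^2\leq D_mD_{LC}$. This is due to Kafri, Taylor and Milburn~\cite{KTM}, and was extended to general multimode systems by Li, Miki and Chen~\cite{LMC}. Strongly squeezed initial states approach the threshold transiently~\cite{MLC}. These results leave open how much entanglement is available above the threshold, and how much of it can be kept indefinitely.

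We answer both questions for Gaussian control. The optimum is
\begin{equation}\label{main}
E_N^{\rm opt}=\max\big[0,\,\ln\RR\big],\qquad \RR\equiv\frac{g}{\sqrt{D_mD_{LC}}},
\end{equation}
and it is the same for transient and stationary states, and for conditional and unconditional ones. To reach it, we make the oscillators unstable, so that two collective variables grow and two contract. The cavity serves as a weak position meter, and its output is fed back along a phase-space direction that lies exactly in the growing plane. The contracting variables are then unaffected by the feedback, however noisy the detector is. This develops an idea used for single-mode squeezing, where feedback is applied to the amplified quadrature alone~\cite{Vinante}. Compared with Ref.~\cite{LG}, the additional resources are a periodic modulation and a classical feedback loop. Compared with the force feedback of Refs.~\cite{Poddubny,Schmerling}, we use one further actuator that a circuit naturally offers, namely a current source.

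Section~\ref{model} defines the model and the admissible protocols, and Sec.~\ref{bound} proves the upper bound. In Sec.~\ref{Solu} we construct the feedback and derive a formula for the steady state. Section~\ref{Ent} uses it to attain Eq.~\eqref{main} and to analyze two simpler protocols, and Sec.~\ref{conc} concludes.

\section{The system}
\label{model}

We start from the linearized opto-electro-mechanical model of Ref.~\cite{LG}. The dimensionless fluctuations of the membrane, the circuit and the cavity are $(x,p)$, $(q,\phi)$ and $(X,Y)$, with $[x,p]=[q,\phi]=[X,Y]=i$. The electro-mechanical interaction is $\hbar g(t)xq$, where $g(t)$ is proportional to the mean charge on the capacitor. The device sets a limit $|g(t)|\leq g$. Including the controls used below, the quantum Langevin equations are
\begin{equation}\label{QLE}
\begin{split}
\dot X&=\Delta Y-\kappa X+\sqrt{2\kappa}X^{\rm in},\\
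\dot Y&=-\Delta X-\kappa Y+Gx+\sqrt{2\kappa}Y^{\rm in},\\
\dot x&=\omega_m p,\\
\dot p&=-k_m(t)x-g(t)q+GX+\xi_m+b_p(t)v,\\
\dot q&=\omega_{LC}\phi+b_q(t)v,\\
\dot\phi&=-k_{LC}(t)q-g(t)x+\xi_{LC}+b_\phi(t)v.
\end{split}
\end{equation}
Here $\Delta$, $\kappa$ and $G$ are the cavity detuning, the cavity decay rate and the optomechanical coupling, and $X^{\rm in}$, $Y^{\rm in}$ are vacuum noises. Without modulation the spring constants are $k_j=\omega_j$ ($j=m,LC$). A single classical feedback signal $v(t)$ is applied as a force on the membrane ($b_p$), a current into the capacitor ($b_q$), and a series voltage ($b_\phi$).

The thermal forces are independent and white,
\begin{equation}
\tfrac12\langle\{\xi_j(t),\xi_j(t')\}\rangle=D_j\,\delta(t-t'),
\end{equation}
with $D_j=\gamma_j(2\bar n_j+1)\simeq2k_BT/\hbar Q_j$, where $\bar n_j$ is the thermal occupation and $Q_j=\omega_j/\gamma_j$. Since $\bar n_j\gg1$, Eq.~\eqref{QLE} is written in the limit $\gamma_j\to0$ at fixed $D_j$, as in Ref.~\cite{LMC}. Equation~\eqref{main} is exact in this model. We discuss finite friction at the ends of Secs.~\ref{bound} and~\ref{Solu}.

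The upper bound covers much more than Eq.~\eqref{QLE}. Let side $A$ consist of the membrane, the cavity and any number of ancillary modes, and side $B$ of the circuit and its own ancillas. The term $\hbar g(t)xq$ is the only quantum link between the sides, and the thermal baths cannot be measured. A {\it Gaussian protocol} starts from a separable Gaussian state and combines the following steps in any order:
\begin{enumerate}
\item[(i)] evolution under the coupling, the thermal noise, and arbitrary quadratic Hamiltonians on each side;
\item[(ii)] Gaussian channels on either side, including the addition and removal of ancillas;
\item[(iii)] Gaussian measurements on either side.
\end{enumerate}
Each step, and the value of $g(t)$, may depend in any way on all earlier outcomes. Continuous-time limits are included. The class thus contains laser cooling, local reservoir engineering, parametric driving, and linear or nonlinear feedback.

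Our result has two parts. First, no Gaussian protocol gives a membrane--circuit negativity above $E_N^{\rm opt}$ at any time. Second, for every detection efficiency $\eta>0$, periodic protocols of the form \eqref{QLE} have steady states whose negativity stays arbitrarily close to $E_N^{\rm opt}$ at all times. By a steady state we mean the unique attracting periodic state, averaged over the measurement record.

\section{Upper bound on the entanglement}
\label{bound}

Let $\CC$ be the covariance matrix (CM) of all the modes, $\Omega=\Omega_A\oplus\Omega_B$ the symplectic form, and $\Ot=\Omega_A\oplus(-\Omega_B)$ its partial transpose. The logarithmic negativity is $E_N=\ln\|\varrho^{T_B}\|_1$. For a two-mode Gaussian state it equals $\max[0,-\ln2\tilde\nu_-]$~\cite{LogNeg}, where $\tilde\nu_-$ is the smallest symplectic eigenvalue of the partially transposed CM. By Williamson's theorem, $\tilde\nu_-$ is the largest number for which the membrane--circuit CM $\CC_4$ satisfies
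\begin{equation}\label{var}
z^\dagger\CC_4z\geq\tilde\nu_-\,|z^\dagger\Ot z|\quad\text{for all complex }z.
\end{equation}

We set $\lambda=\min[1,1/\RR]$ and show that every step preserves
\begin{equation}\label{inv}
M\equiv\CC+\tfrac{i}{2}\lambda\Ot\geq0 .
\end{equation}
For $\lambda=1$ this is Simon's condition~\cite{Simon}, and step (i) below reduces to the threshold argument of Ref.~\cite{KTM}. Steps (ii) and (iii) are a form of the Gaussian no-distillation argument~\cite{GC}. The initial state satisfies $\CC\pm\frac i2\Ot\geq0$, and Eq.~\eqref{inv} is a convex combination of these two inequalities.

(i) With drift matrix $A$ and diffusion matrix $D$, we have $\dot\CC=A\CC+\CC A^T+D$. Therefore
\begin{equation}
\begin{split}
\dot M&=AM+MA^T+N,\\
N&=D-\tfrac i2\lambda\,(A\Ot+\Ot A^T).
\end{split}
\end{equation}
Local Hamiltonians preserve $\Ot$ and do not contribute to $N$. In terms of coordinate unit vectors, the coupling adds $-g(t)(e_pe_q^T+e_\phi e_x^T)$ to $A$, and hence $2g(t)(e_pe_\phi^T-e_\phi e_p^T)$ to $A\Ot+\Ot A^T$. Thus $N$ vanishes outside the $(p,\phi)$ block, where
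\begin{equation}\label{Nblock}
N=\begin{pmatrix}D_m&-i\lambda g(t)\\ i\lambda g(t)&D_{LC}\end{pmatrix}\geq0 ,
\end{equation}
because $\lambda^2g^2\leq D_mD_{LC}$. If $\Phi(t,t')$ is the real propagator generated by $A$, then $M(t)$ is the sum of $\Phi(t,0)M(0)\Phi(t,0)^T$ and $\int_0^t\Phi(t,t')N\Phi(t,t')^Tdt'$. Both terms are positive semidefinite.

(ii) A local channel acts as $\CC\to S\CC S^T+B$, where $S$ and $B$ are real and block diagonal with respect to the two sides. Complete positivity on each side gives $B\pm\frac i2(\Ot-S\Ot S^T)\geq0$. Then
\begin{equation}
M\to SMS^T+B+\tfrac i2\lambda(\Ot-S\Ot S^T)\geq0 ,
\end{equation}
again by convexity.

(iii) A Gaussian measurement is a local channel followed by homodyne detection of modes that are then discarded. Let $e$ be the direction of one measured quadrature. The conditional CM $\CC'$ of the remaining modes is a Schur complement, so for any $z$ supported on those modes
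\begin{equation}
z^\dagger\CC'z=\min_{w}\,(z+we)^\dagger\CC\,(z+we),
\end{equation}
with $w$ complex. Since $e^T\Ot e=e^T\Ot z=0$, adding $we$ does not change $z^\dagger\Ot z$. Hence $z^\dagger M'z=\min_w(z+we)^\dagger M(z+we)\geq0$.

Equation~\eqref{inv} therefore holds along every measurement record. It is a closed condition, so it survives continuous-time and long-time limits. Restricting it to the membrane and the circuit gives $2\tilde\nu_-\geq\lambda$, that is, $\|\varrho^{T_B}\|_1\leq1/\lambda$ for every conditional state. The trace norm is convex, so the same holds after averaging over records or postselecting them. This proves
\begin{equation}\label{upper}
E_N\leq\max[0,\ln\RR].
\end{equation}

Friction changes this bound very little when $\RR\gg1$. A completely positive Markovian model with friction $\gamma_j$ must also have a diffusion $d_j\geq\gamma_j^2/4D_j$ of $x$ or $q$. The block of $N$ belonging to oscillator $j$ then obeys
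\begin{equation}
\begin{pmatrix}d_j&\pm\frac i2\lambda\gamma_j\\ \mp\frac i2\lambda\gamma_j&D_j\end{pmatrix}\geq\begin{pmatrix}0&0\\0&(1-\lambda^2)D_j\end{pmatrix}.
\end{equation}
The proof goes through with $\lambda$ defined by $\lambda\RR=1-\lambda^2$. For every such model it gives $E_N\leq{\rm arcsinh}(\RR/2)\leq\ln\RR+\RR^{-2}$.

\section{Steady-state solutions under feedback}
\label{Solu}

We now drive the cavity on resonance, $\Delta=0$, and detect the phase quadrature of its output with efficiency $\eta>0$. The photocurrent is $\sqrt{2\eta\kappa}\,Y$ plus white noise. The amplitude quadrature $X$ is then decoupled from all other variables. The back-action force $GX$ has the spectrum $G^2\kappa/(\kappa^2+\omega^2)$, which never exceeds
\begin{equation}
\Gamma\equiv G^2/\kappa .
\end{equation}
We write $D_m'=D_m+\Gamma$.

Consider first the noiseless equations for $u=(x,p,q,\phi)^T$,
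\begin{equation}\label{free}
\begin{aligned}
\dot x&=hp,&\dot p&=-k_m(t)x-g(t)q,\\
\dot q&=\omega_{LC}\phi,&\dot\phi&=-k_{LC}(t)q-g(t)x.
\end{aligned}
\end{equation}
For the bare membrane $h=\omega_m$, but we allow any constant $h\neq0$. The other coefficients are periodic and piecewise continuous, and $g(t)$ vanishes at most at isolated instants. It follows that {\it a solution with $x\equiv0$ on an interval is zero}, since the equations give in turn $p\equiv0$, $q\equiv0$ and $\phi\equiv0$.

Suppose that two Floquet multipliers of Eq.~\eqref{free} lie outside the unit circle. The flow is symplectic, so the other two are their reciprocals. The real solutions that decay as $t\to-\infty$ then span a plane $U(t)$, with basis $F^{(1)}(t)$, $F^{(2)}(t)$. The symplectic product of two solutions is constant, and for solutions in $U$ it tends to zero in the past. Therefore
\begin{equation}\label{lag}
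F^T\Omega F'=0\quad\text{for all }F,F'\in U(t).
\end{equation}

We apply the feedback along the direction
\begin{equation}\label{b}
b(t)=e^{-\zeta t}\big[F^{(1)}_x(t)F^{(2)}(t)-F^{(2)}_x(t)F^{(1)}(t)\big].
\end{equation}
Over one period the bracket is multiplied by the determinant of the Floquet map on $U$. We choose the real constant $\zeta$ to cancel its modulus, so that $b$ is periodic, with at most twice the period. By construction $b(t)\in U(t)$ and $b_x=0$. The three actuators in Eq.~\eqref{QLE} are thus sufficient.

To close the loop we use a standard theorem~\cite{Bittanti}. If a linear periodic system is stabilizable and detectable, there is a periodic linear controller, formed by an observer and a state feedback, that makes the closed loop exponentially stable. Stabilizable (detectable) means that all multipliers of the uncontrollable (unobservable) part lie inside the unit circle. We apply this to the variables $(Y,u)$, treating $GX$ as an external noise.

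For $u=c_1F^{(1)}+c_2F^{(2)}$, the feedback acts as
\begin{equation}
(\dot c_1,\dot c_2)=v\,e^{-\zeta t}\big({-}F^{(2)}_x,\,F^{(1)}_x\big).
\end{equation}
The functions $F_x^{(1)}$ and $F_x^{(2)}$ are linearly independent on every interval, because no nonzero solution has $x\equiv0$. Hence all of $U$ is controllable. The motion modulo $U$ decays, and $Y$ is damped and does not act on $u$, so the system is stabilizable. It is also observable, since $Y\equiv0$ implies $x\equiv0$ and then $u\equiv0$.

A stabilizing controller therefore exists for every $G\neq0$ and $\eta>0$. In a linear system with homodyne feedback, symmetrized moments obey the corresponding classical equations~\cite{WM}. The closed loop thus has a unique attracting Gaussian state, with a bounded periodic CM.

The entanglement of this state can be bounded without knowing the controller. Let $F$ be any complex combination of $F^{(1)}$ and $F^{(2)}$, write $f_m=F_x$ and $f_{LC}=F_q$, and define
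\begin{equation}\label{Z}
Z=F^T\Omega u=f_mp-F_px+f_{LC}\phi-F_\phi q .
\end{equation}
The Hamiltonian terms cancel in $\dot Z$ because $F$ solves Eq.~\eqref{free}. The feedback term $vF^T\Omega b$ vanishes by Eq.~\eqref{lag}. In the steady state $Z\to0$ in mean square as $t\to-\infty$, since $F$ decays and the CM is bounded. We obtain
\begin{equation}\label{Zsol}
Z(t)=\int_{-\infty}^t\big[f_m(\xi_m+GX)+f_{LC}\,\xi_{LC}\big]dt' .
\end{equation}
Put $z=\Omega^TF$, so that $z^\dagger\CC_4z=\frac12\langle\{Z,Z^\dagger\}\rangle$. The three noises are independent, and Parseval's identity bounds the back-action term, which gives
\begin{equation}\label{num}
z^\dagger\CC_4z\leq\int_{-\infty}^t\big(D_m'|f_m|^2+D_{LC}|f_{LC}|^2\big)dt' .
\end{equation}
Moreover, $z^\dagger\Ot z=2i\,[\im(F_x^*F_p)-\im(F_q^*F_\phi)]$. By Eq.~\eqref{free}, its time derivative is $-4ig(t)\im(f_m^*f_{LC})$. Integrating and using Eq.~\eqref{var}, we arrive at
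\begin{equation}\label{key}
2\tilde\nu_-(t)\leq\frac{\displaystyle\int_{-\infty}^t\big(D_m'|f_m|^2+D_{LC}|f_{LC}|^2\big)\,dt'}{\displaystyle2\,\bigg|\int_{-\infty}^tg(t')\im(f_m^*f_{LC})\,dt'\bigg|}.
\end{equation}
This bound involves neither a rotating wave approximation nor an elimination of the cavity, and it does not depend on $\eta$. It reduces the design of a protocol to finding a growing classical solution in which the two oscillators move in quadrature.

For a fixed protocol, weak friction preserves the splitting into two growing and two decaying solutions. One then takes $b$ in the perturbed growing plane, and takes for $z$ an adjoint solution that annihilates this plane. The feedback still cancels in $\dot Z$, and the resulting bound tends to Eq.~\eqref{key} as $\gamma_j\to0$.

\section{Optimal electro-mechanical entanglement in the steady state}
\label{Ent}

{\it Attaining the bound.} The ratio in Eq.~\eqref{key} is smallest when
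\begin{equation}\label{match}
g(t)=g,\qquad f_{LC}=icf_m,\qquad c=\sqrt{D_m'/D_{LC}} .
\end{equation}
These conditions can be met with a DC bias and an unmodulated circuit, $k_{LC}=\omega_{LC}$. Give the membrane the local Hamiltonian $\hbar(hp^2+k_mx^2)/2$ with
\begin{equation}\label{neg}
h=-\omega_{LC}/c^2,\qquad k_m=-c^2\omega_{LC}.
\end{equation}
This is a negative-mass oscillator, a device familiar from back-action evasion~\cite{Tsang}. Here its frequency is matched to the circuit, and its impedance to the ratio of the two noises. Equations~\eqref{free} become
\begin{equation}
\begin{split}
\ddot x&=-\omega_{LC}^2x+(\omega_{LC}g/c^2)\,q,\\
\ddot q&=-\omega_{LC}^2q-\omega_{LC}g\,x .
\end{split}
\end{equation}
They are solved by $f_m=e^{st}$ and $f_{LC}=ic\,e^{st}$, where
\begin{equation}
s^2=-\omega_{LC}^2+i\omega_{LC}g/c,\qquad{\rm Re}\,s>0 .
\end{equation}
The four exponents are $\pm s$ and $\pm s^*$, so exactly two solutions grow and Sec.~\ref{Solu} applies. Equation~\eqref{key} gives $2\tilde\nu_-\leq(D_m'+c^2D_{LC})/2gc=\sqrt{D_m'D_{LC}}/g$, or
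\begin{equation}\label{lower}
E_N\geq\ln\RR-\tfrac12\ln(1+\Gamma/D_m).
\end{equation}
The back-action $\Gamma$ can be made arbitrarily small. In the Appendix we show that the dynamics \eqref{neg} is reproduced to any accuracy by modulating only the spring constant $k_m(t)$ of an ordinary membrane. Together with Eq.~\eqref{upper}, this proves Eq.~\eqref{main} for all $\omega_m$, $\omega_{LC}$, $g$, $D_m$ and $D_{LC}$. In particular, with $D_j=2k_BT/\hbar Q_j$, stationary entanglement is possible {\it if and only if}
\begin{equation}\label{Tc}
k_BT<\tfrac12\hbar g\sqrt{Q_mQ_{LC}} .
\end{equation}

The construction in the Appendix needs very strong pulses, and its role is to establish the optimum. We next give two milder protocols for resonant oscillators, $\omega_m=\omega_{LC}\equiv\omega$.

{\it Sinusoidal modulation.} Keep the DC bias and take $k_m=k_{LC}=\omega+4\Lambda\sin2\omega t$, with $g/2<\Lambda\ll\omega$. Write $x=\alpha_m\cos\omega t+\beta_m\sin\omega t$ and $p=-\alpha_m\sin\omega t+\beta_m\cos\omega t$, and likewise for the circuit. Averaging Eq.~\eqref{free} over one period gives
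\begin{equation}
\dot\alpha_m=\Lambda\alpha_m+\tfrac g2\beta_{LC},\qquad
\dot\beta_{LC}=-\Lambda\beta_{LC}-\tfrac g2\alpha_m,
\end{equation}
and the same equations with $m\leftrightarrow LC$. Each pair has one solution growing at the rate $\mu=\sqrt{\Lambda^2-g^2/4}$, with $\beta=-\epsilon\alpha$ and $\epsilon=g/[2(\Lambda+\mu)]$. We combine them with a weight $a>0$ as
\begin{equation}
\begin{split}
f_m&=e^{\mu t}(\cos\omega t-ia\epsilon\sin\omega t),\\
f_{LC}&=e^{\mu t}(ia\cos\omega t-\epsilon\sin\omega t).
\end{split}
\end{equation}
Apart from a common factor $e^{2\mu t}/2$, the period averages of $|f_m|^2$, $|f_{LC}|^2$ and $\im(f_m^*f_{LC})$ are $1+a^2\epsilon^2$, $a^2+\epsilon^2$ and $a(1-\epsilon^2)$. Minimizing Eq.~\eqref{key} over $a$ yields
\begin{equation}\label{sine}
2\tilde\nu_-\leq\frac{\sqrt{(D_m'+\epsilon^2D_{LC})(D_{LC}+\epsilon^2D_m')}}{g\,(1-\epsilon^2)}\Big[1+O\Big(\frac\Lambda\omega\Big)\Big].
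\end{equation}
The error term refers to fixed $g/\Lambda$ and $D_m'/D_{LC}$. Indeed, the exact and averaged one-period maps differ by $O(\Lambda^2/\omega^2)$, whereas the gap between their growing and decaying multipliers is of order $\Lambda/\omega$. The growing plane, the growth rates, and the two integrals in Eq.~\eqref{key} therefore have relative errors $O(\Lambda/\omega)$. For weak coupling, a shallow modulation with $\Lambda\gg g$ thus also approaches Eq.~\eqref{lower}. Already for $\Lambda=2g$ and $D_{LC}=5D_m'$, the leading term of Eq.~\eqref{sine} is within 6\% of $\sqrt{D_m'D_{LC}}/g$.

{\it Bias reversal.} The last protocol modulates neither spring, and it is exactly solvable for any $g<\omega$. We reverse the mean charge periodically, so that $g(t)=g$ for $0<t<\tau$ and $g(t+\tau)=-g(t)$. The static force on the membrane is quadratic in the charge and is not affected. Define
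\begin{equation}
\omega_\pm=\sqrt{\omega(\omega\pm g)},\qquad\tau=\frac{\pi}{\omega_++\omega_-},
\end{equation}
together with $\omega_0=\sqrt{\omega_+\omega_-}$, $r=\sqrt{\omega_+/\omega_-}$ and $\theta=\omega_-\tau<\pi/2$. The symmetric matrix
\begin{equation}\label{sym}
\begin{pmatrix}r\sin\theta&\cos\theta\\ \cos\theta&-r^{-1}\sin\theta\end{pmatrix}
\end{equation}
has determinant $-1$. Its positive eigenvalue $\sigma>1$ and the corresponding eigenvector $(\cos\chi,\sin\chi)$, with $0<\chi<\pi/4$, satisfy
\begin{equation}
\sigma-\frac1\sigma=\Big(r-\frac1r\Big)\sin\theta,\qquad\tan2\chi=\frac{2\cot\theta}{r+1/r}.
\end{equation}

The normal modes $f_\pm=(x\pm q)/2$ obey $\ddot f_\pm=-\omega[\omega\pm g(t)]f_\pm$. On $[0,\tau]$ we take
\begin{equation}
\begin{split}
f_+&=\cos\chi\cos\omega_+t+r^{-1}\sin\chi\sin\omega_+t,\\
f_-&=\sin\chi\cos\omega_-t+r\cos\chi\sin\omega_-t,
\end{split}
\end{equation}
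and we extend them by $f_+(t+\tau)=-\sigma f_-(t)$ and $f_-(t+\tau)=\sigma f_+(t)$. Since $\omega_+\tau=\pi-\theta$, continuity of $f_\pm$ and $\dot f_\pm$ at $t=\tau$ is precisely the eigenvalue equation of the matrix \eqref{sym}. Both modes thus have the growing multiplier $-\sigma^2$ over the period $2\tau$.

We choose the complex solution $f_m=f_++if_-$, $f_{LC}=f_+-if_-$. The Wronskian $W=f_+\dot f_--f_-\dot f_+$ satisfies $\dot W=2\omega g(t)f_+f_-$, so Eq.~\eqref{key} becomes
\begin{equation}
2\tilde\nu_-(t)\leq(D_m'+D_{LC})\frac{\omega I(t)}{2|W(t)|},
\end{equation}
with $I(t)=\int_{-\infty}^t(f_+^2+f_-^2)dt'$. Both $I$ and $W$ grow by $\sigma^2$ in a time $\tau$, so it suffices to consider $0\leq t\leq\tau$. There $f_-$ is positive and $f_+$ changes sign once, from positive to negative. Hence $W$ first rises and then falls to $\sigma^2W(0)$, which shows that
\begin{equation}
W(t)\geq W(0)=\omega_0\cos2\chi .
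\end{equation}
For the numerator we use the identity
\begin{equation}
\int_0^\tau\! f_\pm^2\,dt=\frac\tau2\bigg(f_\pm^2+\frac{\dot f_\pm^2}{\omega_\pm^2}\bigg)_{t=0}-\frac{[f_\pm\dot f_\pm]_0^\tau}{2\omega_\pm^2}.
\end{equation}
Both boundary terms are $[f_\pm\dot f_\pm]_0^\tau=(\sigma^2-1)\omega_0\sin\chi\cos\chi>0$, and the two squared amplitudes are at most $1$ and $r^2$. The two integrals therefore sum to at most $\tau(1+r^2)/2=\pi/2\omega_-$. Adding the geometric series of earlier intervals gives $I(t)\leq I(\tau)\leq\pi/[2\omega_-(1-\sigma^{-2})]$. At all times, then,
\begin{equation}\label{rev}
\begin{split}
E_N&\geq\ln\frac{\omega}{K\,(D_m'+D_{LC})},\\
K&=\frac{\pi\omega^2}{4\omega_-\omega_0(1-\sigma^{-2})\cos2\chi}.
\end{split}
\end{equation}
For weak coupling $K\simeq\pi\omega/4g$. If in addition $D_m=D_{LC}\gg\Gamma$, this protocol comes within $\ln(\pi/2)$ of the optimum.

\begin{table}[b]
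\caption{Stationary $E_N$ at 10~mK for the device parameters of Ref.~\cite{LG}. The laser-cooling entries are taken from that work, which finds no entanglement below $g=0.1\,\omega$. The others are values of Eq.~\eqref{rev}, with $\Gamma=D_m$, and of Eq.~\eqref{main}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$g/\omega$&Laser cooling&$K$&Bias reversal&Optimum\\ \hline
0.01&0&$<79.4$&$\geq0.92$&2.02\\
0.5&0.18&$<3.30$&$\geq4.10$&5.94
\end{tabular}
\end{ruledtabular}
\end{table}

We now insert the parameters of Ref.~\cite{LG}: $\omega/2\pi=1$~MHz, $Q_m=10^6$, $Q_{LC}=10^5$ and $T=10$~mK. They give $D_m\simeq4.18\times10^{-4}\omega$ and $D_{LC}=10D_m$, and we take $\Gamma=D_m$. For $g=0.5\,\omega$ one has $r=3^{1/4}$, $\theta\simeq1.150$, $\sigma^2\simeq1.653$ and $\cos2\chi\simeq0.918$. The results are listed in Table~\ref{tab}. At equal coupling and noise, bias reversal raises $E_N$ by a factor of more than 20. With a coupling 50 times weaker, it still gives five times the value 0.18. For $g=0.5\,\omega$, Eq.~\eqref{rev} guarantees entanglement up to 0.6~K, and the ultimate limit \eqref{Tc} is 3.8~K.

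The cost of a weak or inefficient readout appears in the amplified variables. As an order-of-magnitude estimate, not used in any of the proofs, their variance is $\mu/\Gamma_{\rm meas}$. Here $\mu$ is the growth rate, and the measurement rate is $\Gamma_{\rm meas}\sim\eta\Gamma$ for a broad cavity. These fluctuations must stay within the linear range of the device. The relative error in the direction $b(t)$ must also be small compared with $(\tilde\nu_-\Gamma_{\rm meas}/\mu)^{1/2}$. In an experiment these two requirements would determine how small $\eta\Gamma$ can be.

The entanglement can be verified from two variances. The Hermitian and anti-Hermitian parts of $Z$ commute, by Eq.~\eqref{lag}, and form an Einstein-Podolsky-Rosen pair. Every separable state, Gaussian or not, obeys~\cite{Simon,Duan}
\begin{equation}
\langle\{Z,Z^\dagger\}\rangle\geq|z^\dagger\Ot z| .
\end{equation}
By Eq.~\eqref{num}, our steady states violate this inequality whenever the right-hand side of Eq.~\eqref{key} is below one.

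\section{Conclusions}
\label{conc}

We have found the optimal entanglement of a membrane and an LC circuit in white thermal noise under Gaussian control. Above threshold it equals $\ln(g/\!\sqrt{D_mD_{LC}})$, whatever the two frequencies are. The coupling therefore needs to exceed only the thermal decoherence, and need not be comparable to the frequencies. The optimum is not lowered by requiring stationarity, by averaging over the measurement record, or by monitoring one oscillator with an imperfect detector. The known necessary condition $g^2>D_mD_{LC}$ is thereby also sufficient for unconditional stationary entanglement.

The upper bound applies to any pair of position-coupled oscillators in white force noise, including particles coupled by Coulomb or gravitational forces. It does not cover non-Gaussian operations, measurements of the thermal baths, or a second quantum link between the two sides. Within this noise model, and starting from a separable Gaussian state, one of these resources is needed to go further.

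\section*{Appendix: negative mass from a modulated spring}

Here we show that Eq.~\eqref{lower} is approached with $\dot x=\omega_mp$, by modulating only $k_m(t)$. A far-detuned auxiliary optical mode provides a spring of either sign. The ratio of its added diffusion to its spring constant is the ratio of its linewidth to its detuning, and we take the limit in which this vanishes. The construction is the mechanical analogue of building an optical system from thin lenses~\cite{lenses}.

Let $P(k)$ be the kick $p\to p-kx$, and $S(\ell)$ the shear $x\to x+\ell p$. A free flight of duration $t_2$ gives $\ell=\omega_mt_2>0$. For any $\ell_0>0$,
\begin{equation}\label{lens}
P(k_1)S(\ell)P(k_2)S(\ell)P(k_1)=S(-\ell_0),
\end{equation}
where $k_1=1/\ell+2/\ell_0$ and $k_2=2/\ell+\ell_0/\ell^2$. To check this, follow the initial vectors $(x,p)=(1,0)$ and $(0,1)$. Their positions at the three kicks are $(1,-2\ell/\ell_0,1)$ and $(0,\ell,-\ell_0)$, and their final momenta are $0$ and $1$. For $\ell\leq\ell_0/2$, the position therefore satisfies
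\begin{equation}\label{bdd}
|x(t)|\leq|x(0)|+\ell_0|p(0)|
\end{equation}
throughout the sequence, however strong the kicks are. The coupling involves the membrane only through $x$. In the interaction picture of the local motion it thus has bounded coefficients, and it changes the map of the sequence by $O(t_2)$.

One cycle of the protocol consists of an interval $t_1$ with the spring constant $k_m$ of Eq.~\eqref{neg}, followed by the sequence \eqref{lens} with $\ell_0=(\omega_m-h)t_1$ and $t_2=\omega_mt_1^2$. The condition $\ell\leq\ell_0/2$ holds for small $t_1$. The propagator of the cycle is
\begin{equation}
1+t_1A_*+O(t_1^2),
\end{equation}
where $A_*$ is the drift matrix of Eq.~\eqref{free} with the coefficients \eqref{neg}. The eigenvalues $\pm s$, $\pm s^*$ of $A_*$ are simple and lie off the imaginary axis. For small $t_1$ the cycle therefore has two growing Floquet solutions, whose exponents and eigenvectors converge to those of $A_*$.

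Normalize the solution corresponding to $s$ at the start of the current cycle. On the intervals of length $t_1$, the functions $f_m$ and $f_{LC}$ converge to those of Sec.~\ref{Ent}, under a common envelope that decays exponentially into the past. By Eq.~\eqref{bdd} they obey such an envelope during the kick sequences as well, and these occupy a fraction $O(t_1)$ of the time. By dominated convergence, the right-hand side of Eq.~\eqref{key} tends to $\sqrt{D_m'D_{LC}}/g$ as $t_1\to0$, uniformly over the cycle.

Finally, at fixed $t_1$ we replace each kick by a short finite pulse of the same area. This changes the propagator, $f_m$ and $f_{LC}$ by arbitrarily little. The resulting protocol has piecewise continuous coefficients and satisfies all the assumptions of Sec.~\ref{Solu}. Its steady state obeys Eq.~\eqref{lower} at all times, up to an arbitrarily small error.

\end{document}
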